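\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\py}{\mathbb{P}^1}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\newcommand{\od}{\overline{D}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Twisted pullbacks and holomorphic maps between based loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

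\begin{abstract}
Let $G$ be a simply connected complex simple Lie group, $K$ a maximal compact subgroup and $D$ the unit disc. The group $\Omega K$ of smooth based loops in $K$ is a complex Fr\'echet manifold, homogeneous under the loop group $LG$. We determine all its holomorphic self-maps. Up to translations, the nonconstant ones are the pullbacks by proper holomorphic maps from open subsets of $D$ onto $D$, twisted by holomorphic families of automorphisms of $G$ of polynomial growth. In particular we find the automorphism group of $\Omega K$. It is larger than the group generated by $LG$, the automorphisms of $G$ and the M\"obius transformations of $D$. We also prove that a nonconstant holomorphic map $\Omega K \to \Omega K'$ exists if and only if the Lie algebra of $K$ embeds in that of $K'$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex Lie group with simple Lie algebra $\fg$, let $K \subset G$ be a maximal compact subgroup, and let $D \subset \bc$ be the open unit disc, with boundary $S^1$. Put $LG=C^{\infty}(S^1, G)$, and let $L^+G$ be the subgroup of loops that extend holomorphically to $D$. The quotient
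$$X_G=LG/L^+G$$
is a connected complex Fr\'echet manifold with base point $o$, and $g \mapsto go$ identifies the based loop group $\Omega K$ with $X_G$ (see \cite[Chapter 8]{ps}). This manifold is the smooth version of the affine Grassmannian. It is to $LG$ what a flag variety of Picard number one is to $G$, and the rational curves in it describe instantons on $S^4$ (see \cite{at}).

For a finite dimensional flag variety of Picard number one the holomorphic self-maps are known. Its automorphism group is described in \cite{de}. By a theorem of Paranjape and Srinivas \cite{psr}, extended by Hwang and Mok \cite{hm}, every nonconstant self-map is an automorphism unless the variety is a projective space. The existence of nonconstant maps between two different flag varieties is understood only in part (see \cite{ku}). In infinite dimensions, Ignatev and Penkov \cite{ip} computed the automorphism groups of the ind-varieties of generalized flags. The work closest to ours is that of Zhang \cite{z17} on the free loop space of $\mathbb{P}^n$. He proved that a holomorphic self-map which induces an isomorphism on $H^2(\,\cdot\,, \mathbb{Z})$ is a pullback by a self-map of the circle, followed by the action of a loop in $PGL(n+1, \bc)$.

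We consider the corresponding problems for $X_G$. Throughout, $H$ is a second group of the same kind as $G$, with Lie algebra $\fh$.

\begin{question}
What are the holomorphic maps $X_G \to X_G$?
\end{question}

\begin{question}
What is the group of holomorphic automorphisms of $X_G$? Is it generated by $LG$, $\Aut G$ and $\Aut D$?
\end{question}

\begin{question}
For which $G$ and $H$ is there a nonconstant holomorphic map $X_G \to X_H$?
\end{question}

We know of no earlier answer to these questions, even for $G=SL(2, \bc)$. We answer all three.

Identify $\Aut \fg$ with $\Aut G$. An {\it admissible pair} $(p, A)$ consists of a proper holomorphic map $p: U \to D$, defined on a nonempty open set $U \subset D$, and a holomorphic map $A: U \to \Aut \fg$ such that, for some $C$ and $n$,
\begin{equation} \label{growth}
\|A(w)\| \le C(1-|p(w)|)^{-n}, \quad w \in U.
\end{equation}
The set $U$ need not be connected, and nothing is assumed about its boundary. Such a pair acts on $X_G$ as follows. Extend $g \in LG$ to a smooth map $s: \od \to G$ for which $\db s$ vanishes to infinite order on $S^1$. Then choose a smooth $s': \od \to G$ with
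$$\db s' \, s'^{-1}=\begin{cases} A \, p^{\ast}(\db s \, s^{-1}) & \text{on } U, \\ 0 & \text{on } \od \setminus U, \end{cases}$$
and put $f_{p, A}(go)=s'|_{S^1} \, o$. By Proposition \ref{exist} this defines a holomorphic map $f_{p, A}: X_G \to X_G$, which we call a {\it twisted pullback}.

If $p$ is a finite Blaschke product and $A=1$, then $f_{p, A}(go)=(g \circ p)o$ is an ordinary pullback. But $p$ can also be a polynomial-like map in the sense of \cite{dh}, or the inverse of an arbitrary univalent function $D \to D$. In these cases there need not be any underlying map of the circle.

\begin{thm} \label{main}
The assignment $(p, A) \mapsto f_{p, A}$ is a bijection from the set of admissible pairs onto the set of nonconstant holomorphic maps $X_G \to X_G$ that fix $o$. Hence every nonconstant holomorphic self-map of $X_G$ is a twisted pullback followed by the action of an element of $LG$.
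\end{thm}

The pair $(p, A)$ can be read off from the differential of $f_{p, A}$ at $o$ (see (\ref{diff})). So a holomorphic self-map of $X_G$ is determined by its value and its differential at one point.

Let $\mathcal{T}$ be the group of holomorphic maps $A: D \to \Aut \fg$ such that $\|A(w)\| \le C(1-|w|)^{-n}$ for some $C$ and $n$.

\begin{cor} \label{auto}
The holomorphic automorphisms of $X_G$ are the maps
$$x \mapsto g \, f_{p, A}(x), \quad g \in LG, \ p \in \Aut D, \ A \in \mathcal{T}.$$
The stabilizer of $o$ in the automorphism group is $\mathcal{T} \rtimes \Aut D$. The subgroup generated by $LG$, $\Aut G$ and $\Aut D$ is proper.
\end{cor}

\begin{thm} \label{groups}
There is a nonconstant holomorphic map $X_G \to X_H$ if and only if $\fg$ is isomorphic to a subalgebra of $\fh$.
\end{thm}

In particular the complex manifold $X_G$ determines $G$. Theorems \ref{main} and \ref{groups} together describe all holomorphic maps $X_G \to X_H$ when $\dim H \le \dim G$. We do not classify the maps when $\dim H>\dim G$.

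Section \ref{bg} collects the facts we need about $X_G$. There we attach to each $a \in D$ a bundle of Lie algebras $\ce_a$ over $X_G$ and a family of rational curves, the $a$-lines. These are the analogues of the Hecke curves of \cite{nr}. Testing maps and bundles on rational curves is a standard method; see \cite{hm} and, for loop spaces, \cite{ls, z17}.

In Section \ref{pull} we construct the twisted pullbacks. We present $X_G$ as a space of $(0,1)$-forms on the disc modulo gauge transformations, a variant of the description in \cite{do}.

In Section \ref{jump} we associate with a holomorphic map $f: X_G \to X_H$ the curve $\Sigma \subset D \times D$ of pairs $(a, w)$ for which $f^{\ast}\ce_w$ is nontrivial on the $a$-lines. This builds on Atiyah's interpretation of rational curves in $\Omega K$ as families of bundles \cite{at}. For $(a, w) \in \Sigma$ the differential of $f$ yields a nonzero bundle map $\ce_a \to f^{\ast}\ce_w$.

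In Section \ref{hom} we show that any such bundle map is equivariant for a homomorphism $\fg \to \fh$ (Lemma \ref{key}). The reason is that a rational loop can be close to $1$ on the circle and still have a prescribed value at $a$. Theorem \ref{groups} follows.

In Section \ref{self} we take $H=G$. Then $\Sigma$ is the graph of $p$ and the bundle maps produce $A$, which gives Theorem \ref{main} and Corollary \ref{auto}.

\section{Background} \label{bg}

\subsection{The manifold $X_G$}

A map between complex Fr\'echet manifolds is holomorphic if it is continuous and, in charts, holomorphic on complex lines. Such maps are smooth, have holomorphic tangent maps and obey the identity theorem (see \cite{di}).

\begin{lemma} \label{baire}
Let a connected complex Fr\'echet manifold $M$ be the union of closed sets $M_1 \subset M_2 \subset \cdots$, each of which is locally the zero set of a holomorphic map to a Fr\'echet space. Then $M=M_k$ for some $k$.
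\end{lemma}
\begin{proof}
By Baire's theorem some $M_k$ has nonempty interior. By the identity theorem this interior is closed.
\end{proof}

We regard $G$ as a closed subgroup of some $GL(n_0, \bc)$ and write $z$ for the loop variable. Let $L^-G$ be the group of loops that extend holomorphically to $1<|z| \le \infty$ with value $1$ at $\infty$. We use the following facts from \cite[Chapter 8]{ps}. Multiplication $\Omega K \times L^+G \to LG$ is a diffeomorphism, and multiplication $L^-G \times L^+G \to LG$ is biholomorphic onto an open set. Thus $LG \to X_G$ has a global smooth section and local holomorphic sections, and $L^-G \, o$ is a neighborhood of $o$. The group $LG$ is connected, so it is generated by exponentials.

For a finite dimensional vector space $V$, write $LV=C^{\infty}(S^1, V)=L^+V \oplus L^-V$ for the splitting into nonnegative and negative Fourier modes. Let $S \subset D$ be finite. We call $u \in LV$ {\it meromorphic with poles in $S$} if $Qu \in L^+V$ for a polynomial $Q$ whose zeros lie in $S$. Then $u(w)$ is defined for $w \in D \setminus S$. For $g \in LG$ we have
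\begin{equation} \label{ad}
\Ad g \in L^+\End \fg \ \Longrightarrow \ g \in L^+G.
\end{equation}
Indeed, the extension of $\Ad g$ to $\od$ preserves the bracket and has determinant $1$. So it takes values in the identity component of $\Aut \fg$, and it lifts to the covering group $G$.

\subsection{The bundles $\ce_a$} \label{bundles}

For $a \in D$ let $\ce_a \to X_G$ be the bundle of classes $[g, \xi]$, where $g \in LG$, $\xi \in \fg$ and
$$[gk, \xi]=[g, \Ad k(a) \, \xi], \quad k \in L^+G.$$
These bundles fit together to a holomorphic bundle of Lie algebras $\ce \to X_G \times D$, whose determinant is canonically trivial. We use the same notation over $X_H$.

Translation by $g$ identifies the tangent space at $go$ with $L\fg/L^+\fg \simeq L^-\fg$. Denote by $g_{\ast}u$ the tangent vector given by $u \in L\fg$, so that $(gk)_{\ast}u=g_{\ast}(\Ad k \, u)$ for $k \in L^+G$. It therefore makes sense to speak of meromorphic tangent vectors, of their poles and of the orders of these poles. If $g_{\ast}u$ has a pole of order at most $j$ at $w$, where $j \ge 1$, and $\xi$ is the coefficient of $(z-w)^{-j}$ in $u$, then $[g, \xi] \in \ce_w$ depends only on the tangent vector. Likewise
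$$\iota_a: \ce_a \to TX_G, \quad [g, \xi] \mapsto g_{\ast}\Big(\frac{\xi}{z-a}\Big)$$
is a well defined bundle map, which depends holomorphically on $a$.

\subsection{Lines} \label{lines}

Fix a nontrivial homomorphism $\varphi: SL(2, \bc) \to G$ and let $e_0=d\varphi(E_{12})$. The orbit $\cn=\Ad(G)e_0$ is invariant under nonzero scalars and spans $\fg$.

\begin{lemma} \label{cube}
Let $g \in LG$ and let $b_1, \dots, b_N \in D$ be distinct. The map
$$\bc^N \ni t \mapsto g \exp\Big(\sum_i \frac{t_i e_0}{z-b_i}\Big) o$$
extends to a holomorphic map $(\py)^N \to X_G$. Denote the extension by $\ell_{g, b_1}$ when $N=1$.
\begin{itemize}
\item[(a)] The restriction of the extension to any line in the $i$-th coordinate direction is a reparametrization of some $\ell_{g_1, b_i}$.
\item[(b)] If $a \neq b$, then $\ell_{g, b}^{\ast}\ce_a$ is trivial, and its sections are
$$t \mapsto \Big[g\exp\frac{te_0}{z-b}, \ \Ad\Big(\exp\frac{te_0}{a-b}\Big)^{-1}\xi\Big], \quad \xi \in \fg.$$
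\end{itemize}
\end{lemma}
\begin{proof}
Let $Q=\prod(z-b_i)$. Define a homomorphism $\theta: L^+SL(2, \bc) \to LG$ by
$$\theta(k)=\varphi\begin{pmatrix} k_{11} & k_{12}/Q \\ Qk_{21} & k_{22} \end{pmatrix}.$$
If every $k(b_i)$ lies in the lower triangular group $B^-$, then $\theta(k) \in L^+G$. By Lagrange interpolation in the Lie algebra, $k \mapsto (k(b_i))_i$ maps onto $SL(2, \bc)^N$ and has local holomorphic sections. Hence $k \mapsto g\theta(k)o$ descends to a holomorphic map on $(SL(2, \bc)/B^-)^N=(\py)^N$. The loop $k_i(t)=\exp\big(tQE_{12}/(z-b_i)\big)$ equals $1$ at $b_j$ for $j \neq i$, and $\theta(k_i(t))=\exp\big(te_0/(z-b_i)\big)$. This gives the extension and (a), with $g_1=g\theta(k)$. For (b), observe that $[g\theta(k), \Ad\theta(k)(a)^{-1}\xi]$ descends to $\py$ as well.
\end{proof}

We call the maps $\ell_{g, b}$ the {\it $b$-lines}. If $e=\Ad(y)e_0$ with $y \in G$, then $g\exp(te/(z-b))o=\ell_{gy, b}(t)$. The tangent vectors of $b$-lines at finite values of $t$ lie in $\iota_b(\ce_b)$ and span its fibers.

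If a holomorphic vector bundle is trivial on a rational curve, then its sections identify any two fibers along the curve. We call this identification {\it transport}. Transport commutes with holomorphic maps between such bundles. In particular, in a bundle of Lie algebras it preserves the bracket.

For a nonempty open set $O \subset D$ let $\Gamma_O$ be the group of loops
\begin{equation} \label{word}
g=\exp\frac{e_1}{z-b_1} \cdots \exp\frac{e_r}{z-b_r}, \quad e_i \in \cn, \ b_i \in O.
\end{equation}
The partial products give a chain of $b_i$-lines from $o$ to $go$. If $a$ differs from all $b_i$, then by Lemma \ref{cube}(b) transport in $\ce_a$ along this chain is
\begin{equation} \label{transport}
[1, \xi] \mapsto [g, \Ad g(a)^{-1}\xi].
\end{equation}

\begin{lemma} \label{runge}
Let $R_O$ be the span of the functions $1/(z-b)$, $b \in O$.
\begin{itemize}
\item[(a)] If $a \in D \setminus O$, then there are $r_n \in R_O$ with $r_n(a)=1$ and $r_n \to 0$ in $L\bc$.
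\item[(b)] The closure of $\Gamma_O \, o$ contains a neighborhood of $o$.
\item[(c)] A holomorphic map $f$ on $X_G$ with $df \circ \iota_a=0$ for all $a \in D$ is constant. In particular, holomorphic functions on $X_G$ are constant.
\end{itemize}
\end{lemma}
\begin{proof}
For a distribution $\psi$ on $S^1$, the function $\hat{\psi}(b)=\psi(1/(z-b))$ is holomorphic on $D$. If it vanishes on $O$, then $\psi$ kills $z^{-1}, z^{-2}, \dots$. By the Hahn--Banach theorem, $R_O$ is dense in $L^-\bc$.

(a) Otherwise $r \mapsto r(a)$ is continuous on $R_O$ and extends to a distribution $\psi$. Then $\hat{\psi}(b)=1/(a-b)$ on $O$, which is impossible.

(b) Choose a basis $\{e_i\}$ of $\fg$ in $\cn$. If $g \in L^-G$ is close to $1$, then its extension to $|z| \ge 1$ is uniformly close to $1$. So $g=\prod \exp(u_ie_i)$ with $u_i \in L^-\bc$. Now approximate each $u_i$ from $R_O$.

(c) The fibers of the $\iota_a(\ce_a)$ span a dense subspace of each tangent space, and a holomorphic function is constant on every line.
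\end{proof}

\section{Twisted pullbacks} \label{pull}

The aim of this section is to construct the maps $f_{p, A}$ and to compute them on the loops (\ref{word}). A smooth function on $\od$ is {\it flat} if it vanishes to infinite order on $S^1$. Let $\ca$ be the Fr\'echet space of flat $\fg$-valued $(0,1)$-forms; we extend them to $\bc$ by zero. Let $\cg$ be the group of smooth maps $s: \od \to G$ for which $\alpha_s=\db s \, s^{-1}$ lies in $\ca$. We have
\begin{equation} \label{cocycle}
\alpha_{s_1s_2}=\alpha_{s_1}+\Ad s_1 \, \alpha_{s_2}.
\end{equation}

\begin{prop} \label{dolbeault}
Every $\alpha \in \ca$ equals $\alpha_s$ for some $s \in \cg$, and $\pi(\alpha)=s|_{S^1} \, o$ defines a holomorphic map $\pi: \ca \to X_G$. It is surjective and has local holomorphic sections. Moreover, $\pi(\alpha_1)=\pi(\alpha_2)$ if and only if
\begin{equation} \label{gauge}
\alpha_2=\alpha_{\gamma}+\Ad \gamma \, \alpha_1
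\end{equation}
for some $\gamma \in \cg$ with $\gamma-1$ flat.
\end{prop}
\begin{proof}
The equation $\db s \, s^{-1}=\alpha$ is locally solvable on $\bc$ (see \cite{km}), and two solutions differ by a holomorphic right factor. Holomorphic principal $G$-bundles over $\bc$ are trivial (see \cite{gr}). So there is a global solution, and $\pi$ is well defined.

By (\ref{cocycle}), $\pi(\alpha_s+\alpha)=s|_{S^1} \, \pi(\Ad s^{-1}\alpha)$. Hence it suffices to prove that $\pi$ is holomorphic near $0$. Let $\alpha=\mu \, d\bar{z}$ with $\|\mu\|_{\infty}<1/4$, and let $\mathcal{C}$ be convolution with $1/(\pi z)$. On smooth functions supported in $\od$, the operator $\mathcal{C}$ inverts $\partial/\partial\bar{z}$, commutes with derivatives and has norm at most $2$ for the supremum norm. Put $\sigma_0=1$ and $\sigma_n=\mathcal{C}(\mu\sigma_{n-1})$. By the Leibniz rule, the derivatives of $\sigma_n$ of order $k \le n$ are bounded by
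$$n^k \, 2^n \|\mu\|_{\infty}^{n-k} \|\mu\|_{C^k}^k.$$
Thus $\sigma=\sum \sigma_n$ converges in every $C^k$, locally uniformly in $\alpha$, and so it depends holomorphically on $\alpha$. It satisfies $\db \sigma=\alpha\sigma$, $\|\sigma-1\|_{\infty}<1$ and $\sigma(\infty)=1$. As $\alpha$ is $\fg$-valued, $z \mapsto G\sigma(z)$ is a holomorphic map from $\py$ to the affine variety $G\backslash GL(n_0, \bc)$, hence constant. So $\sigma$ takes values in $G$, and $\pi(\alpha)=\sigma|_{S^1} \, o$ is holomorphic in $\alpha$.

By \cite{se} there is a continuous linear operator that extends smooth functions on $|z| \ge 1$ to smooth functions on $\bc$. For $u=u_++u_- \in L\fg$, extend $u_+$ holomorphically to $D$. Extend $u_-$ holomorphically to $|z|>1$, and then to $D$ by this operator. Call the sum $Eu$. Then $\exp(Eu) \in \cg$ has boundary values $\exp u$. It follows that every $g \in LG$ extends to some $s \in \cg$. For small $u \in L^-\fg$, the map $g\exp(u)o \mapsto \alpha_{s\exp(Eu)}$ is a local holomorphic section of $\pi$.

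Finally, (\ref{gauge}) implies $\pi(\alpha_1)=\pi(\alpha_2)$ by (\ref{cocycle}). Conversely, if $\pi(\alpha_1)=\pi(\alpha_2)$, then we can write $\alpha_i=\alpha_{s_i}$ with $s_1=s_2$ on $S^1$. Put $\gamma=s_2s_1^{-1}$. Since $\gamma=1$ on $S^1$ and $\db\gamma$ is flat, induction on the order of the normal derivatives shows that $\gamma-1$ is flat.
\end{proof}

The next lemma is the reason why the boundary of $U$ can be arbitrary.

\begin{lemma} \label{koebe}
Let $U \subset D$ be open and nonempty, let $p: U \to D$ be proper and holomorphic, and put $\ve(w)=1-|p(w)|$. There is $\kappa>0$ with the following properties. For every $w \in U$, the disc $D_w$ with center $w$ and radius $\kappa\ve(w)^2$ lies in $U$, and $\ve \ge \ve(w)/2$ on $D_w$. If $\ve(w)<\kappa$, then $p$ is injective on $D_w$.
\end{lemma}
\begin{proof}
The map $p$ is a branched covering of some finite degree $\nu$. If the circle $|a|=r$ contains no critical value, then $\{|p| \le r\}$ is a compact planar surface with at most $\nu$ boundary circles. Its Euler characteristic is at least $2-\nu$. By the Riemann--Hurwitz formula it contains at most $2\nu-2$ critical points. So there is $\delta \in (0, 1/2)$ such that no critical value has modulus greater than $1-2\delta$.

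Suppose $\ve(w)<\delta$. Let $a=p(w)$ and $a_0=(1-\delta)a/|a|$. On the disc with center $a_0$ and radius $\delta$ there is a univalent branch $\phi$ of $p^{-1}$ with $\phi(a)=w$. As $p'$ is bounded on the compact set $\{\ve=\delta\}$, the number $|\phi'(a_0)|$ has a positive lower bound independent of $w$. Koebe's distortion theorem gives $|\phi'(a)| \ge \kappa_1\ve(w)$ for a constant $\kappa_1>0$. By the one-quarter theorem, the image under $\phi$ of the disc with center $a$ and radius $\ve(w)/2$ contains the disc with center $w$ and radius $\kappa_1\ve(w)^2/8$. This settles the case $\ve(w)<\delta$. The remaining points form a compact set, so any sufficiently small $\kappa$ will do.
\end{proof}

Let $p$ be as in the lemma, $O \subset D$ open and nonempty, and $A: p^{-1}(O) \to \Aut\fg$ holomorphic. We say that a point $g'o \in X_G$ is a {\it $(p, A)$-transform} of $g \in \Gamma_O$ if $\Ad g'$ is meromorphic with all its poles in $p^{-1}(O)$ and
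\begin{equation} \label{transform}
(\Ad g')^{-1} \, A \, \Ad(g \circ p) \ \text{ has no poles in } p^{-1}(O).
\end{equation}
This does not depend on the representative $g'$. The function in (\ref{transform}) has determinant $\pm 1$, so its inverse has no poles either.

\begin{lemma} \label{unique}
A loop $g \in \Gamma_O$ has at most one $(p, A)$-transform. Suppose that $f: X_G \to X_G$ is holomorphic and that $f(go)$ is the $(p, A)$-transform of $g$ for all $g \in \Gamma_O$. Then for every regular value $a \in O$ of $p$ and every $\xi \in \fg$,
\begin{equation} \label{diff}
d_of\Big(\frac{\xi}{z-a}\Big)=\sum_{p(w)=a} \frac{A(w)\xi}{p'(w)(z-w)}.
\end{equation}
\end{lemma}
\begin{proof}
If $g'o$ and $g''o$ are two transforms, then $\Ad(g'^{-1}g'')$ has no poles. So $g'o=g''o$ by (\ref{ad}). In particular $f(o)=o$.

It suffices to prove (\ref{diff}) for $\xi \in \cn$. Let $g_t=\exp(t\xi/(z-a))$. For small $t$ write $f(g_to)=g'_to$, with $g'_t$ holomorphic in $t$ and $g'_0=1$. By (\ref{transform}), the poles of $\Ad g'_t$ lie in $p^{-1}(a)$ and have orders bounded independently of $t$. Hence $u=\partial_tg'_t|_{t=0}$ is meromorphic with poles in $p^{-1}(a)$. Differentiating (\ref{transform}) at $t=0$, we find that
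$$\ad\Big(\frac{A\xi}{p-a}-u\Big) A$$
has no poles. Thus $u$ and $A\xi/(p-a)$ have the same principal parts.
\end{proof}

\begin{prop} \label{exist}
Let $(p, A)$ be admissible. For $\alpha \in \ca$, let $\Phi\alpha$ be equal to $A \, p^{\ast}\alpha$ on $U$ and to zero elsewhere. Then $\Phi$ is a continuous linear operator on $\ca$, and there is a unique holomorphic map $f_{p, A}: X_G \to X_G$ with $f_{p, A} \circ \pi=\pi \circ \Phi$. For every $g \in \Gamma_D$, the point $f_{p, A}(go)$ is the $(p, A)$-transform of $g$.
\end{prop}
\begin{proof}
By (\ref{growth}) and Cauchy's estimates on the discs $D_w$, each derivative of $p$ and of $A$ is bounded by a constant times a power of $1/\ve$. Let $\eta: \od \to \fg$ be flat. Then each derivative of $A(\eta \circ p)$ and of $\overline{p'}A(\eta \circ p)$ is $O(\ve^m)$ for every $m$, with a constant that is a continuous seminorm of $\eta$. By Lemma \ref{koebe}, $\kappa\ve(w)^2 \le \mathrm{dist}(w, \partial U)$. So these two functions extend by zero to smooth functions on $\bc$, which depend continuously on $\eta$. This proves the claim about $\Phi$.

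For a smooth map $s: D \to G$ let $s^{\sharp}: U \to G$ be the map $w \mapsto A(w)\big(s(p(w))\big)$. Since $p$ and $A$ are holomorphic,
\begin{equation} \label{sharp}
\db s^{\sharp} \, (s^{\sharp})^{-1}=A \, p^{\ast}(\db s \, s^{-1}), \qquad \Ad s^{\sharp}=A \, \Ad(s \circ p) \, A^{-1}.
\end{equation}
Suppose that (\ref{gauge}) holds with $\gamma-1$ flat. Near $S^1$ we have $\gamma=\exp\eta$ with $\eta$ flat, so $\gamma^{\sharp}=\exp(A(\eta \circ p))$ outside a compact subset of $U$. By the first paragraph, $\gamma^{\sharp}$ extends by $1$ to an element of $\cg$ with $\gamma^{\sharp}-1$ flat. By (\ref{sharp}), $\Phi\alpha_2=\alpha_{\gamma^{\sharp}}+\Ad\gamma^{\sharp} \, \Phi\alpha_1$. Proposition \ref{dolbeault} now shows that $f_{p, A}$ is well defined and holomorphic.

Let $g \in \Gamma_D$ have its poles in the finite set $S$. Let $F \subset D$ be a union of disjoint closed discs centered at the points of $S$. As $G$ is simply connected, there is $s \in \cg$ with $s=g$ outside $F$. Choose $s' \in \cg$ with $\alpha_{s'}=\Phi\alpha_s$ and put $g'=s'|_{S^1}$, so that $f_{p, A}(go)=g'o$. The map $s'$ is holomorphic outside the compact set $p^{-1}(F) \subset U$. On $U$ we have $s'=s^{\sharp}k$ with $k: U \to G$ holomorphic. So $s'$ continues holomorphically from $D \setminus p^{-1}(F)$ to $D \setminus p^{-1}(S)$, being given on $U \setminus p^{-1}(S)$ by $g^{\sharp}k$. Hence $\Ad g'$ is meromorphic, and the function in (\ref{transform}) equals $(\Ad k)^{-1}A$.
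\end{proof}

\section{Rational curves and the jumping curve} \label{jump}

Here we extract from a holomorphic map the curve that will become the graph of $p$. The result is as follows.

\begin{thm} \label{sigma}
Let $f: X_G \to X_H$ be holomorphic and nonconstant. There is a monic polynomial $q(a, z)$ in $z$, of degree $\nu \ge 1$, with coefficients holomorphic in $a \in D$, with all roots in $D$, and with simple roots for generic $a$, such that the following holds.
\begin{itemize}
\item[(a)] The bundle $f^{\ast}\ce_w$ is trivial on a given $a$-line if and only if $q(a, w) \neq 0$.
\item[(b)] There is $m$ such that $q(a, z)^m \, df(\iota_a\xi)=0$ in $L\fh/L^+\fh$ for all $a \in D$ and $\xi \in \ce_a$. If $q(a, w)=0$, then $df(\iota_a\xi)$ has a pole at $w$ for some $\xi \in \ce_a$.
\item[(c)] For each $w \in D$ the function $q(\cdot, w)$ is not identically zero.
\end{itemize}
\end{thm}

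We call $\Sigma=\{q=0\} \subset D \times D$ the {\it jumping curve} of $f$. For a holomorphic map $c: \py \to X_H$, let $J(c)$ be the set of $w \in D$ for which the vector bundle $c^{\ast}\ce_w$ is nontrivial.

\begin{prop} \label{curves}
{\rm (a)} The set $J(c)$ is finite. If $c(t_0)=h_0o$ and $c(t_1)=h_1o$, then $\Ad(h_1^{-1}h_0)$ is meromorphic with poles in $J(c)$. For $w \in D \setminus J(c)$, transport in $c^{\ast}\ce_w$ from $t_0$ to $t_1$ is
$$[h_0, \xi] \mapsto [h_1, \Ad(h_1^{-1}h_0)(w) \, \xi].$$

{\rm (b)} Let $c_{\tau}$ be a holomorphic family of such curves, parametrized by a connected Riemann surface. Then $\{(\tau, w): w \in J(c_{\tau})\}$ is the zero set of a monic polynomial in $w$, possibly of degree zero, with coefficients holomorphic in $\tau$ and with simple roots for generic $\tau$.
\end{prop}
\begin{proof}
(a) Let $h: \py \to LH$ be a smooth lift of $c$. We may assume $h_i=h(t_i)$. Locally $h=\tilde{h}k$, where $\tilde{h}$ is a holomorphic lift and $k$ takes values in $L^+H$. So the $(0,1)$-form $\beta=h^{-1}\db h=k^{-1}\db k$ on $\py$ takes values in $L^+\fh$. A section $[h, u]$ of $c^{\ast}\ce_w$ is holomorphic exactly when $\db u+[\beta(w), u]=0$. For $w \in \od$ consider the operator
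$$\Pi_wu=\big(\db u+[\beta(w), u], \ u(t_0)\big)$$
from $C^{1, 1/2}(\py, \fh)$ to the direct sum of the space of $\fh$-valued $(0,1)$-forms of class $C^{0, 1/2}$ and $\fh$. It is continuous in $w \in \od$ and holomorphic in $w \in D$. It differs by a compact operator from the isomorphism $u \mapsto (\db u, u(t_0))$, so it is invertible as soon as it is injective.

For $w \in D$ the bundle $c^{\ast}\ce_w$ has degree zero. By Grothendieck's splitting theorem, it is trivial if and only if no nonzero section vanishes at $t_0$, that is, if and only if $\Pi_w$ is invertible. For $w \in S^1$ the solutions of $\db u+[\beta(w), u]=0$ are the functions $u(t)=\Ad(h(t)^{-1}h_0)(w) \, \xi$, so $\Pi_w$ is invertible. By the analytic Fredholm theorem, $J(c)$ is finite and $\Pi_w^{-1}$ is meromorphic in $D$. The value of $\Pi_w^{-1}(0, \xi)$ at $t_1$ is therefore a meromorphic function of $w$, continuous up to $S^1$, with the smooth boundary values $\Ad(h_1^{-1}h_0)\xi$. This proves (a).

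(b) The operators $\Pi_w$ depend continuously on $(\tau, w)$ and are invertible for $w \in S^1$. So the set in question is proper over the parameter space. For a holomorphic family of vector bundles of degree zero on $\py$, parametrized by a connected manifold, the locus of nontrivial bundles is empty, everything or a hypersurface (see \cite[Section I.5]{sa}). A hypersurface that is proper over the parameter space is the zero set of a Weierstrass polynomial without multiple factors.
\end{proof}

The next proposition separates the contributions of the different poles. It is a form of the factorization property of the affine Grassmannian (cf. \cite{bd}).

\begin{prop} \label{local}
Let $Z$ be a connected finite dimensional complex manifold, $c: Z \to X_H$ holomorphic and $S \subset D$ finite. Suppose that $\Ad(h_1^{-1}h_0)$ is meromorphic with poles in $S$ whenever $h_0o, h_1o \in c(Z)$. Then all vectors $dc(v)$ are meromorphic with poles in $S$. For each $w \in S$ there is a holomorphic map $c_w$ from $Z$ to a finite dimensional Grassmannian such that
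\begin{itemize}
\item[(i)] if $dc(v)$ has no pole at $w$, then $dc_w(v)=0$;
\item[(ii)] $c^{\ast}\ce_w$ is trivial on every complex submanifold on which $c_w$ is constant.
\end{itemize}
\end{prop}
\begin{proof}
After a translation, $o \in c(Z)$. Let $h$ denote a local holomorphic lift of $c$. By Lemma \ref{baire} there is $m$ such that, for all $t \in Z$, the poles of $\Ad h(t)^{\pm 1}$ have order at most $m$. The first claim follows from $\ad(h^{-1}dh)=(\Ad h)^{-1}d(\Ad h)$.

Let $\zeta=z-w$ and $\Lambda=\fh[[\zeta]]$. Let $M(t)$ be the Laurent series of $\Ad h(t)$ at $w$; its coefficients are holomorphic in $t$. We have $\zeta^m\Lambda \subset M(t)\Lambda \subset \zeta^{-m}\Lambda$. Put
$$c_w(t)=M(t)\Lambda/\zeta^m\Lambda \subset \zeta^{-m}\Lambda/\zeta^m\Lambda.$$
This subspace does not depend on the lift, and it has dimension $m\dim\fh$ because $\det M(t)=1$. It is the image of $\Lambda/\zeta^{2m}\Lambda$ under a holomorphic family of linear maps of constant rank, so $c_w$ is holomorphic.

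If $dc(v)$ has no pole at $w$, then $(\partial_vM)\Lambda \subset M\Lambda$, which gives (i). If $c_w(t)=c_w(t_0)$, then $M(t)^{-1}M(t_0)$ is an invertible power series. If $M_0(t)$ is its constant term, then the sections $t \mapsto [h(t), M_0(t)\xi]$ give (ii).
\end{proof}

\noindent {\it Proof of Theorem \ref{sigma}.}
(a) Let $g \in LG$ and $u \in L\fg$. Apply Proposition \ref{curves}(b) to the family $f \circ \ell_{g\exp(\tau u), a}$, $\tau \in \bc$. The resulting polynomial has its roots in $D$, so its coefficients are bounded entire functions, hence constant. As $LG$ is generated by exponentials, $J(f \circ \ell_{g, a})$ does not depend on $g$. Let $q$ be the polynomial of the family $f \circ \ell_{1, a}$, $a \in D$. Then (a) holds.

(b) By Proposition \ref{curves}(a), we can apply Proposition \ref{local} to $c=f \circ \ell_{g, a}$ and $S=J(c)$. It shows that every $df(\iota_a\xi)$ is meromorphic, with poles among the roots of $q(a, \cdot)$. Lemma \ref{baire}, applied on $X_G \times D$, gives a uniform exponent $m$. By Lemma \ref{runge}(c), $\nu \ge 1$. If $q(a, w)=0$, then $c_w$ is nonconstant by (ii). By (i), the tangent vector of $c$ at some finite $t$ has a pole at $w$.

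(c) Suppose $q(\cdot, w) \equiv 0$. Take $N>m\nu\dim\fh$ and distinct $b_1, \dots, b_N \in D$. Let $c: (\py)^N \to X_H$ be the composition of the map in Lemma \ref{cube} with $f$. Any two points of $(\py)^N$ are joined by a chain of coordinate lines. So Proposition \ref{local} applies, with $S$ the set of roots of $\prod q(b_i, \cdot)$. By (a) and (ii), $c_w$ is nonconstant on every coordinate line. The pullback of the Pl\"ucker bundle by $c_w$ thus has positive degree on each factor, and is ample. Hence $c_w$ is finite, and $dc_w$ has rank $N$ at some point of $\bc^N$.

At that point every $dc(v)$ is a sum of vectors $df(\iota_{b_i}\xi_i)$. By (b), its pole at $w$ has order at most $m\nu$. Principal parts of this order form a space of dimension $m\nu\dim\fh<N$. So $dc(v)$ has no pole at $w$ for some $v \neq 0$, which contradicts (i). \qed

\section{Bundle maps and Lie algebra homomorphisms} \label{hom}

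We now turn to Question 3. The following lemma is also the main step towards Theorem \ref{main}.

\begin{lemma} \label{key}
Let $\cf \to X_G$ be a locally trivial holomorphic bundle of Lie algebras with fiber $\fh$. Suppose that $\cf$ is trivial as a vector bundle on all $b$-lines with $b$ in a nonempty open set $O \subset D$. Let $a \in D \setminus O$, and let $B: \ce_a \to \cf$ be a holomorphic map of vector bundles. Then for every $x \in X_G$ there is a homomorphism of Lie algebras $\rho: (\ce_a)_x \to \cf_x$ such that
\begin{equation} \label{equivariant}
B_x([\xi, \eta])=[\rho(\xi), B_x\eta], \quad \xi, \eta \in (\ce_a)_x.
\end{equation}
If $B_x \neq 0$, then $\rho$ is injective.
\end{lemma}
\begin{proof}
The group $LG$ acts on $\ce_a$ and permutes the $b$-lines, so we may assume $x=o$. Trivialize $\cf$ near $o$ as a bundle of Lie algebras. For $g \in LG$ near $1$, the map $\xi \mapsto B[g, \xi]$ then becomes an element $\hat{B}(g) \in \Hom(\fg, \fh)$, continuous in $g$. Let $B_0=\hat{B}(1)$, and let $\mathcal{O}=(\Aut\fh)B_0$ be its orbit.

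Fix $e \in \cn$ and take $r_n$ from Lemma \ref{runge}(a). The loops $g_n=\exp(-r_ne)$ belong to $\Gamma_O$, tend to $1$ in $LG$ and satisfy $g_n(a)=\exp(-e)$. The map $B$ commutes with transport along the chain of lines from $o$ to $g_no$, and transport in $\cf$ is an isomorphism of Lie algebras. By (\ref{transport}), for large $n$,
$$\hat{B}(g_n)\Ad(\exp e) \in \mathcal{O}.$$
Letting $n \to \infty$, we see that $B_0\Ad(\exp e)$ lies in the closure of $\mathcal{O}$. Its orbit is $\mathcal{O}\Ad(\exp e)$, which has the same dimension as $\mathcal{O}$. But the boundary of an orbit of an algebraic group consists of orbits of smaller dimension. Therefore $B_0\Ad(\exp e) \in \mathcal{O}$.

The elements $\exp e$, $e \in \cn$, generate $G$. So the algebraic group
$$\{(y, \sigma) \in G \times \Aut\fh: \ \sigma B_0=B_0\Ad y\}$$
projects onto $G$, and its Lie algebra projects onto $\fg$. By Levi's theorem the latter projection has a section that is a homomorphism. All derivations of $\fh$ are inner, so the section has the form $\xi \mapsto (\xi, \ad\rho(\xi))$. This is (\ref{equivariant}). If $\rho$ is not injective, then $\rho=0$ because $\fg$ is simple, and $B_0$ vanishes on $[\fg, \fg]=\fg$.
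\end{proof}

Let $f: X_G \to X_H$ be holomorphic and nonconstant, and let $(a, w)$ be a point of its jumping curve. By Theorem \ref{sigma}(b), the orders of the poles at $w$ of the vectors $df(\iota_a\xi)$, $\xi \in \ce_a$, have a finite maximum $j \ge 1$. As explained in Subsection \ref{bundles}, the coefficient of $(z-w)^{-j}$ defines a holomorphic bundle map
\begin{equation} \label{leading}
B^{a, w}: \ce_a \to f^{\ast}\ce_w, \quad B^{a, w} \not\equiv 0.
\end{equation}
By Theorem \ref{sigma}(a) and (c), Lemma \ref{key} applies to all holomorphic bundle maps $\ce_a \to f^{\ast}\ce_w$, with $O=\{b \in D: q(b, w) \neq 0\}$.

\medskip

\noindent {\it Proof of Theorem \ref{groups}.}
If $f$ is nonconstant, then its jumping curve is nonempty. Lemma \ref{key}, applied to (\ref{leading}), gives an embedding $\fg \to \fh$. Conversely, an embedding integrates to a homomorphism $G \to H$. This induces a holomorphic map $X_G \to X_H$ whose differential at $o$ is injective. \qed

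\section{Holomorphic maps $X_G \to X_G$} \label{self}

It remains to answer Questions 1 and 2. Until the end of the proof of Proposition \ref{tempered} we fix a nonconstant holomorphic map $f: X_G \to X_G$ with $f(o)=o$. Let $q$, $\nu$, $m$ and $\Sigma$ be as in Theorem \ref{sigma}.

Let $(a, w) \in \Sigma$, and let $B: \ce_a \to f^{\ast}\ce_w$ be a holomorphic bundle map that is not identically zero. At a point $x$ with $B_x \neq 0$, the homomorphism $\rho$ of Lemma \ref{key} is an isomorphism. By (\ref{equivariant}) and Schur's lemma, $B_x=\lambda(x)\rho$ with $\lambda(x) \neq 0$. The determinant of $B$ is a holomorphic function on $X_G$, hence a nonzero constant. So this description is valid at every point. The function $\lambda$ is determined by
\begin{equation} \label{lambda}
[B\xi, B\eta]=\lambda B([\xi, \eta]),
\end{equation}
so it is holomorphic. Thus $B/\lambda$ is a holomorphic isomorphism of bundles of Lie algebras.

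\begin{prop} \label{graph}
There are an open set $U \subset D$ and a proper holomorphic map $p: U \to D$ such that $\Sigma=\{(p(w), w): w \in U\}$.
\end{prop}
\begin{proof}
Let $(a, w) \in \Sigma$. By (\ref{leading}) and the preceding paragraph, $f^{\ast}\ce_w \simeq \ce_a$. This bundle is trivial on the $b$-lines for every $b \neq a$, so $(b, w) \notin \Sigma$ for $b \neq a$. Hence the second projection is injective on $\Sigma$.

On the normalization of $\Sigma$, the second projection is then an open holomorphic map that is injective outside a discrete set. So it is injective, and it maps the normalization biholomorphically onto an open set $U$. The first projection becomes a holomorphic map $p: U \to D$. It is proper because $q$ is monic with all roots in $D$.
\end{proof}

\begin{prop} \label{generic}
There are a disc $O \subset D$ of regular values of $p$ and a holomorphic map $A: p^{-1}(O) \to \Aut\fg$ such that $f(go)$ is the $(p, A)$-transform of $g$ for every $g \in \Gamma_O$.
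\end{prop}
\begin{proof}
Choose a disc $O$ over which the roots $w_1(a), \dots, w_{\nu}(a)$ of $q$ are distinct and holomorphic. They are the branches of $p^{-1}$. Let $j_i \ge 1$ be the largest order of the pole at $w_i(a)$ of $df(\iota_a\xi)$, over all $a \in O$ and $\xi \in \ce_a$. In local holomorphic frames, represent $df \circ \iota_a$ at $x$ by an element of $L^-\End\fg$. Its product with $q(a, z)^m$ is a polynomial in $z$ of degree less than $m\nu$, with coefficients holomorphic in $(x, a)$. So the coefficient of $(z-w_i(a))^{-j_i}$ is a bundle map
$$B_i^a: \ce_a \to f^{\ast}\ce_{w_i(a)}$$
that is holomorphic in $(x, a) \in X_G \times O$ and not identically zero. By the discussion before Proposition \ref{graph}, $\det B_i^a$ is a holomorphic function of $a$ alone and is not identically zero. Shrink $O$ so that these determinants have no zeros, and divide each $B_i^a$ by the function $\lambda$ in (\ref{lambda}). We obtain isomorphisms of bundles of Lie algebras
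$$\Psi_w: \ce_{p(w)} \to f^{\ast}\ce_w, \quad w \in p^{-1}(O),$$
depending holomorphically on $w$. Define $A$ by $\Psi_w[1, \xi]=[1, A(w)\xi]$.

Let $g$ be as in (\ref{word}), let $S=\{b_1, \dots, b_r\}$ and write $f(go)=g'o$. The map $f$ takes the chain of lines from $o$ to $go$ to a chain of rational curves whose sets $J(c)$ lie in $p^{-1}(S)$. By Proposition \ref{curves}(a), $\Ad g'$ is meromorphic with poles in $p^{-1}(S)$. For $w \notin p^{-1}(S)$, transport in $f^{\ast}\ce_w$ along the chain is $[1, \xi] \mapsto [g', (\Ad g')(w)^{-1}\xi]$. As $\Psi_w$ commutes with transport, (\ref{transport}) gives
$$\Psi_w[g, \xi]=\big[g', \ (\Ad g')(w)^{-1}A(w)\Ad g(p(w)) \, \xi\big], \quad w \in p^{-1}(O \setminus S).$$
The left side is holomorphic on all of $p^{-1}(O)$. This is (\ref{transform}).
\end{proof}

\begin{prop} \label{tempered}
The map $A$ extends to $U$ in such a way that $(p, A)$ is admissible.
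\end{prop}
\begin{proof}
Define $R(a) \in L^-\End\fg$ by $R(a)\xi=d_of(\xi/(z-a))$, and put $P(a, z)=q(a, z)R(a)(z)$. This is holomorphic in $a \in D$. By Proposition \ref{generic} and (\ref{diff}), $P(a, \cdot)$ is a polynomial of degree less than $\nu$ for $a \in O$, and hence for all $a \in D$. Taking residues in (\ref{diff}), we get
\begin{equation} \label{formula}
A(w)=\frac{p'(w)}{q_z(p(w), w)} \, P(p(w), w), \quad w \in p^{-1}(O),
\end{equation}
where $q_z=\partial q/\partial z$. Near any point of $\Sigma$, both $q(a, z)$ and $p(z)-a$ are reduced equations of $\Sigma$, so they differ by a unit. Hence $q_z(p(w), w)/p'(w)$ is holomorphic and without zeros on $U$, and (\ref{formula}) extends $A$ holomorphically to $U$. As $p$ is proper, every component of $U$ meets $p^{-1}(O)$. By the identity theorem the extension preserves the bracket and has determinant $\pm 1$. So it takes values in $\Aut\fg$.

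It remains to check (\ref{growth}). The operator $d_of$ is continuous on $L^-\fg$, and the norm of $1/(z-a)$ in $C^k(S^1)$ is $O((1-|a|)^{-k-1})$. Also $|q| \le 2^{\nu}$ for $|z|=1$. By the maximum principle there are $C$ and $n$ with
$$\|P(a, z)\| \le C(1-|a|)^{-n}, \quad a \in D, \ |z| \le 1.$$
Take $\ve$ and $\kappa$ from Lemma \ref{koebe}, and suppose $\ve(w)<\kappa$. Cauchy's estimate on $D_w$ gives $|p'(w)| \le 1/(\kappa\ve(w)^2)$. Since $p$ is injective on $D_w$, the point $w$ is a simple root of $q(p(w), \cdot)$ and the other roots lie outside $D_w$. Therefore
$$|q_z(p(w), w)| \ge (\kappa\ve(w)^2)^{\nu-1}.$$
Now (\ref{formula}) gives $\|A(w)\| \le C\kappa^{-\nu}\ve(w)^{-n-2\nu}$. On the compact set $\{\ve \ge \kappa\}$ the map $A$ is bounded.
\end{proof}

\noindent {\it Proof of Theorem \ref{main}.}
Let $(p, A)$ be admissible. By Proposition \ref{exist} and Lemma \ref{unique}, $f_{p, A}$ fixes $o$ and satisfies (\ref{diff}) at all regular values of $p$. In particular it is nonconstant. The poles in (\ref{diff}) determine the graph of $p$ outside finitely many fibers, and the whole graph is the closure of this set in $D \times D$. The residues then determine $A$. So $(p, A) \mapsto f_{p, A}$ is injective.

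Now let $f$ be a nonconstant holomorphic self-map fixing $o$. Take $p$, $O$ and $A$ from Propositions \ref{graph}, \ref{generic} and \ref{tempered}. For $g \in \Gamma_O$, both $f(go)$ and $f_{p, A}(go)$ are $(p, A)$-transforms of $g$, so they coincide by Lemma \ref{unique}. By Lemma \ref{runge}(b), $f=f_{p, A}$ near $o$, and hence on all of $X_G$. The last assertion of the theorem holds because $LG$ acts transitively. \qed

\medskip

\noindent {\it Proof of Corollary \ref{auto}.}
Let $(p_1, A_1)$ and $(p_2, A_2)$ be admissible, with domains $U_1$ and $U_2$. Lemma \ref{koebe}, applied to $p_2$, gives $1-|p_1| \ge \kappa(1-|p_2 \circ p_1|)^2$ on $p_1^{-1}(U_2)$. So the pair $(p_2 \circ p_1, A_1 \cdot (A_2 \circ p_1))$, with this domain, is admissible. Composing the operators $\Phi$, we find
\begin{equation} \label{compose}
f_{p_1, A_1} \circ f_{p_2, A_2}=f_{p_2 \circ p_1, \, A_1 \cdot (A_2 \circ p_1)}.
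\end{equation}
By Theorem \ref{main}, an automorphism fixing $o$ and its inverse are twisted pullbacks $f_{p_1, A_1}$ and $f_{p_2, A_2}$. By (\ref{compose}) and uniqueness, $p_2 \circ p_1$ and $p_1 \circ p_2$ are both the identity of $D$. Thus $p_1 \in \Aut D$. For $p \in \Aut D$ the functions $1-|p(w)|$ and $1-|w|$ are comparable, so (\ref{growth}) says that $A \in \mathcal{T}$.

Conversely, automorphisms of $\fg$ preserve the Killing form, so $A \in \mathcal{T}$ implies $A^{-1} \in \mathcal{T}$. By (\ref{compose}), the maps $f_{p, A}$ with $p \in \Aut D$ and $A \in \mathcal{T}$ form a group isomorphic to $\mathcal{T} \rtimes \Aut D$. This proves the first two assertions.

The actions of $\Aut G$ and $\Aut D$ commute and normalize that of $LG$. By (\ref{cocycle}), an element $k \in L^+G$ acts as $f_{\mathrm{id}, \Ad k}$. So if $f_{p, A}$ lies in the group generated by $LG$, $\Aut G$ and $\Aut D$, then $A$ is bounded. Since $e_0$ is nilpotent,
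$$A(w)=\exp\Big(\frac{\ad e_0}{1-w}\Big)$$
is an unbounded element of $\mathcal{T}$. The automorphism $f_{\mathrm{id}, A}$ therefore lies outside that group. \qed

\end{document}
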